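\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\tG}{\widetilde\Gamma}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Orthogonality under Christoffel-Weighted Equilibrium Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Legendre polynomials are known to remain orthonormal when Lebesgue measure is replaced by the arcsine measure times the normalized Christoffel function. We prove such an exact identity for the Jacobi, Laguerre, Hermite, generalized Hermite and generalized Gegenbauer polynomials, using the equilibrium measure in the external field of the weight. We also prove two converses. Among all measures on the line, only the Legendre weight admits such an identity with a measure independent of the degree. In two broad classes of weights, the identity with the equilibrium measure characterizes the classical polynomials.
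\end{abstract}

\noindent{\small{\bf Keywords:} classical orthogonal polynomials, Christoffel function, equilibrium measure, external field}

\vskip0.2cm
\noindent{\small{\bf AMS Subject Classification:} 42C05, 33C45, 31A15, 41A10}

\vskip1cm
Let $\mu$ be a positive measure on $\R$ with infinite support and finite moments. Write $p_0,p_1,\dots$ for its orthonormal polynomials and
\[S_n(x):=\sum_{k=0}^{n-1}p_k(x)^2\]
for the reciprocal of its Christoffel function. Borrowing a term from Donaldson \cite{Don}, we call a positive measure $\nu$ on $\R$ {\it $n$-balanced} for $\mu$ if
\begin{equation}\label{bal}
\int \frac{p_i(x)p_j(x)}{S_n(x)}\,d\nu(x)=\delta_{ij},\qquad 0\le i,j<n.
\end{equation}
Equivalently, $\int f\,d\nu/S_n=\int f\,d\mu$ for all polynomials $f$ of degree at most $2n-2$. Such a $\nu$ has mass $n$.

Let $\omega$ be the arcsine probability measure on $[-1,1]$. Bos, Narayan, Levenberg and Piazzon \cite{BNLP} proved that $n\omega$ is $n$-balanced for Lebesgue measure on $[-1,1]$, for every $n$. Bos and Ware \cite{BW} then showed that essentially no other measure on $[-1,1]$ is balanced by $n\omega$.

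For other weights, then, $n\omega$ has to be replaced. Given a bounded weight $w=e^{-V}$ on an interval $I$, its {\it equilibrium measure of mass $t$} is the minimizer of
\begin{equation}\label{energy}
\iint\log\frac1{|x-y|}\,d\nu(x)\,d\nu(y)+\int V\,d\nu
\end{equation}
among positive measures of mass $t$ on $\bar I$. Since $S_nw\,dx$ is typically close to the equilibrium measure of mass $n$, one expects that measure to satisfy \eqref{bal} approximately. We show that it does so exactly for the following weights, in which $\alpha,\beta,\gamma>-1$ and $\tau=\sigma w'/w$.
\[
\begin{array}{ccccc}
I&w&\sigma&\tau&\lambda_n\\ \hline
(-1,1)&(1-x)^\alpha(1+x)^\beta&1-x^2&\beta-\alpha-(\alpha+\beta)x&n(n+\alpha+\beta)\\
(0,\infty)&x^\alpha e^{-x}&x&\alpha-x&n\\
\R&|x|^\gamma e^{-x^2}&1&\gamma/x-2x&2n\\
(-1,1)&|x|^\gamma(1-x^2)^\alpha&1-x^2&\gamma/x-(2\alpha+\gamma)x&n(n+2\alpha+\gamma)
\end{array}
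\]
If $w$ has a negative exponent at a point $c$, let $m_c$ be its absolute value. Put $m=\sum_c m_c$, so that $0\le m<3$.

\begin{theorem}\label{T1}
For each weight in the table and each integer $n>m$, the measure
\begin{equation}\label{nun}
\nu_n=\frac{\sqrt{(4\lambda_n\sigma(x)-\tau(x)^2)_+}}{2\pi\sigma(x)}\,dx+\sum_c m_c\delta_c
\end{equation}
is $n$-balanced for $w\,dx$. If $m=0$, it is the equilibrium measure of $w$ of mass $n$.
\end{theorem}

The case $\alpha=\beta=0$ of the first row is the theorem of \cite{BNLP}. For the Hermite weight the statement is
\[\frac1\pi\int_{-\sqrt{2n}}^{\sqrt{2n}}\frac{p_i(x)p_j(x)}{S_n(x)}\sqrt{2n-x^2}\,dx=\delta_{ij},\qquad 0\le i,j<n.\]
Here $S_n$ is a Tur\'an-type determinant, and the identity can also be derived from the theory of Bernstein--Szeg\H{o} measures, for which see \cite{GI}.

In the Legendre case $\nu_n/n$ does not depend on $n$. Our second result says that this never happens otherwise. It extends \cite{BW} from the arcsine measure to an arbitrary one, and assumes nothing about supports or regularity.

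\begin{theorem}\label{T2}
Let $\nu$ be a probability measure on $\R$ such that $n\nu$ is $n$-balanced for $\mu$ for all large $n$. Then $\mu$ is a constant multiple of Lebesgue measure on a bounded interval, and $\nu$ is the arcsine measure of that interval.
\end{theorem}

The third result is a converse to Theorem \ref{T1}.

\begin{theorem}\label{T3}
Let $w=e^{-V}$ be a positive, bounded, differentiable weight with finite moments on an open interval $I$. Suppose that either
\begin{description}
\item[(a)] $V'$ is a rational function, or
\item[(b)] $I=(-1,1)$ and $w=(1-x)^\alpha(1+x)^\beta\chi(x)$, with $\alpha,\beta\ge0$ and $\chi\in C^2[-1,1]$ strictly positive.
\end{description}
If the equilibrium measure of mass $n$ is $n$-balanced for $w\,dx$ for all large $n$, then $w$ is a Jacobi, Laguerre or Hermite weight, up to a constant factor and an affine change of variable.
\end{theorem}

The last two rows of the table show that positivity of $w$ cannot be dropped. We do not know whether (a) and (b) can both be dispensed with.

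These results bear on the least-squares method of Narayan, Jakeman and Zhou \cite{NJZ}, which samples from an equilibrium measure and weights by the Christoffel function. Its error bounds involve the least eigenvalue and the condition number of the matrix $\mathbf R$ of integrals in \eqref{bal}, which were examined numerically in \cite{NJZ}. Sampling from $\nu_n/n$ gives $\mathbf R=\mathbf I$. One can also say what happens if arcsine sampling is kept for a Jacobi weight with $\alpha,\beta\ge0$. With $s=\alpha+\beta$,
\[4\lambda_n\sigma-\tau^2=(2n+s)^2(1-x^2)-2\alpha^2(1+x)-2\beta^2(1-x),\]
so $\nu_n\le(n+s/2)\omega$. By Theorem \ref{T1}, the matrix belonging to $n\omega$ satisfies $\mathbf R\ge\frac{2n}{2n+s}\mathbf I$. Its trace is $n$, so its largest eigenvalue is at most $\frac{n(2+s)}{2n+s}$. Thus its condition number is at most $1+s/2$ in every degree.

We now prove the three theorems in turn.

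\bigskip
\noindent{\bf Proof of Theorem \ref{T1}.} We begin with facts valid for any $\mu$. Write $xp_k=a_{k+1}p_{k+1}+b_kp_k+a_kp_{k-1}$ with $a_k>0$. Let $x_1,\dots,x_n$ be the zeros of $p_n$, and $Z_n=\sum_j\delta_{x_j}$. The Christoffel--Darboux formula and Gauss quadrature \cite{Sz} read
\begin{gather}
S_n=a_n(p_n'p_{n-1}-p_np_{n-1}'),\label{CD}\\
\int\frac f{S_n}\,dZ_n=\int f\,d\mu,\qquad\deg f\le2n-1.\label{Gauss}
\end{gather}
The Cauchy transform of $\nu$ is $G_\nu(z)=\int d\nu(t)/(z-t)$. That of $Z_n$ is $\xi_n:=p_n'/p_n$. The polynomial $S_n$ has degree $2n-2$ and no real zeros. When we say that a function vanishes at the zeros of a polynomial, multiplicities are always included.

\begin{lemma}\label{crit}
A measure $\nu$ of mass $n$ is $n$-balanced if and only if $G_\nu-\xi_n$ vanishes at the zeros of $S_n$.
\end{lemma}
\noindent{\bf Proof.} By \eqref{Gauss}, $\nu$ is $n$-balanced exactly when $\nu$ and $Z_n$ agree on all $f/S_n$ with $\deg f\le2n-2$. These functions are spanned by $1$ and the fractions $(\zeta-t)^{-k}$, where $\zeta$ is a zero of $S_n$ of multiplicity at least $k$. $\square$

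\bigskip
For compactly supported $\nu$ and smooth $h$, put
\[D_\nu(h):=\iint\frac{h(x)-h(y)}{x-y}\,d\nu(x)\,d\nu(y),\]
the quotient being $h'(x)$ on the diagonal. If $\nu$ has mass $n$, then
\begin{equation}\label{Dval}
D_\nu(1)=0,\qquad D_\nu(t)=n^2,\qquad D_\nu\Big(\frac1{z-t}\Big)=G_\nu(z)^2.
\end{equation}

\begin{lemma}\label{Dlem}
The identity $D_\nu(f/S_n)=\int f'\,d\mu$ holds for $\nu=Z_n$ if $\deg f\le2n$. It holds for every compactly supported $n$-balanced $\nu$ if $\deg f\le2n-1$.
\end{lemma}
\noindent{\bf Proof.} By \eqref{CD}, at $x_j$ we have $S_n'/S_n=p_n''/p_n'=\sum_{k\ne j}2/(x_j-x_k)$. Hence, with $h=f/S_n$,
\[D_{Z_n}(h)=\sum_j\Big(h'+h\frac{S_n'}{S_n}\Big)(x_j)=\sum_j\frac{f'(x_j)}{S_n(x_j)}=\int f'\,d\mu.\]
If $\deg f\le 2n-1$, then $h$ is a linear function plus partial fractions. By \eqref{Dval} and Lemma \ref{crit}, $D_\nu(h)=D_{Z_n}(h)$. $\square$

\bigskip
Now let $w=e^{-V}$ be a bounded weight from Theorem \ref{T1} or \ref{T3}. We take $I$ to be $(-1,1)$, $(0,\infty)$ or $\R$, and $\sigma$ to be $1-x^2$, $x$ or $1$ accordingly. An equilibrium measure $\nu$ is unique, has finite energy, and has compact support on which $V$ is bounded \cite[Theorem I.1.3]{ST}. For smooth real $h$ and small $|\varepsilon|$, the map $x\mapsto x+\varepsilon\sigma(x)h(x)$ sends this support into $\bar I$. Differentiating \eqref{energy} at $\varepsilon=0$ gives the standard variational identity (see \cite{MR})
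\begin{equation}\label{var}
D_\nu(\sigma h)=\int \sigma V'h\,d\nu.
\end{equation}
By linearity it holds for complex $h$ too.

Let $w$ be in the table, and put $L_\nu(h):=D_\nu(\sigma h)+\int\tau h\,d\nu$. In the first two rows let $h_z(t)=1/(z-t)$. In the last two rows, where all our measures are symmetric, let
\[h_z(t)=\frac t{z^2-t^2}=\frac12\Big(\frac1{z-t}+\frac1{-z-t}\Big),\]
so that $\tau h_z$ is regular at $t=0$. Denote by $\sigma_2$ the coefficient of $x^2$ in $\sigma$ and by $\tau_1$ that of $x$ in $\tau$. Then $\lambda_n=-\sigma_2n^2-\tau_1n$. For $\nu$ of any mass $n>0$, \eqref{Dval} gives
\begin{equation}\label{Lhz}
L_\nu(h_z)=\sigma(z)G_\nu(z)^2+\tau(z)G_\nu(z)+\lambda_n.
\end{equation}

\begin{lemma}\label{quad}
The measure \eqref{nun} has mass $n$, and its Cauchy transform satisfies $\sigma G^2+\tau G+\lambda_n=0$. If $m=0$, it is the equilibrium measure of mass $n$.
\end{lemma}
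\noindent{\bf Proof.} Obtain $\tilde w$ from $w$ by replacing each of the exponents $\alpha,\beta,\gamma$ by its absolute value. Let $\tilde\nu$ be its equilibrium measure of mass $n-m$, and put $\nu=\tilde\nu+\sum m_c\delta_c$. With $A=\sum m_c/(z-c)$ we may write $w'/w=W-A$ and $\tilde w'/\tilde w=W+A$. As $G_\nu=G_{\tilde\nu}+A$,
\[\sigma G_\nu\Big(G_\nu+\frac{w'}w\Big)=\sigma G_{\tilde\nu}\Big(G_{\tilde\nu}+\frac{\tilde w'}{\tilde w}\Big)+\sigma AW.\]
The first term on the right is constant, by \eqref{var} and \eqref{Lhz} for $\tilde w$. The second is constant in each row of the table, by inspection. Letting $z\to\infty$ shows that the sum is $-\lambda_n$. Since $\tilde\nu$ has no atoms, solving the quadratic and applying Stieltjes inversion identifies $\nu$ with \eqref{nun}. $\square$

\bigskip
We can now finish. Let $\deg f\le2n-2$, with $f$ odd in the last two rows. Then $\tau f$ is a polynomial, and Lemma \ref{Dlem} and \eqref{Gauss} give
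\[L_{Z_n}(f/S_n)=\int\big((\sigma f)'+\tau f\big)w\,dx=\int(\sigma fw)'\,dx=0.\]
If $\zeta$ is a zero of $S_n$ of multiplicity $k$, then $h_z$ and its first $k-1$ derivatives in $z$, taken at $z=\zeta$, have this form $f/S_n$. So by \eqref{Lhz} the function
\[\sigma\xi_n^2+\tau\xi_n+\lambda_n=\sigma\,(\xi_n-G)\Big(\xi_n-\frac{\lambda_n}{\sigma G}\Big),\qquad G=G_{\nu_n},\]
vanishes at the zeros of $S_n$. Now
\[\sigma(z)G(z)=\int\frac{\sigma(t)\,d\nu_n(t)}{z-t}+\sigma_2nz+\text{a real constant}\]
has negative imaginary part in the upper half-plane, because $\sigma_2\le0$. So has $\xi_n$. Also $\lambda_n>0$, since $n>m$. Thus the last factor has no nonreal zeros, and $\xi_n-G$ vanishes at the zeros of $S_n$. Lemma \ref{crit} completes the proof. $\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{T2}.} We compare two consecutive degrees and pass to limits of shifted Jacobi matrices, a familiar device in spectral theory (see \cite{Si}). This will show that $G_\nu^2$ is rational, after which we count zeros. For $z=x+iy$ with $y>0$, put
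\[\ell_n=\frac{a_np_{n-1}}{p_n},\qquad Y_n=\frac{S_n}{p_n^2}=-\ell_n',\qquad\phi_n=-\Imag\ell_n.\]
The recurrence gives
\begin{equation}\label{rec}
\frac{a_{n+1}^2}{\ell_{n+1}}=z-b_n-\ell_n,\qquad 1+Y_n=\frac{a_{n+1}^2Y_{n+1}}{\ell_{n+1}^2},\qquad\xi_{n+1}-\xi_n=\frac{Y_{n+1}}{\ell_{n+1}}.
\end{equation}
Thus $\ell_n/a_n^2$ is the Cauchy transform of a probability measure on the zeros of $p_n$, with mean $b_{n-1}$ and variance $a_{n-1}^2$. In particular $|Y_n|\le\phi_n/y\le a_n^2/y^2$. The Christoffel--Darboux formula gives $\sum_{k<n}|p_k|^2=|p_n|^2\phi_n/y$.

\begin{lemma}\label{two}
Let $\nu_n$ and $\nu_{n+1}$ be any $n$-balanced and $(n+1)$-balanced measures, with Cauchy transforms $G_n$ and $G_{n+1}$. Then
\begin{equation}\label{twoeq}
G_{n+1}=\xi_n+(1+Y_n)\Gamma_n,\qquad G_n=\xi_n+Y_n\tG_n.
\end{equation}
Here $\Gamma_n$ is the Cauchy transform of the probability measure $p_n^2\nu_{n+1}/S_{n+1}$, and
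\[\tG_n(z)=\int\Big(\frac{p_n(t)^2}{z-t}+q(t)\Big)\frac{d\nu_n(t)}{S_n(t)}-\int q\,d\mu,\]
where $q(t)$ is the leading term of $p_n(t)^2$ divided by $t$. Moreover $|\Gamma_n|\le1/(y+\phi_n)$.
\end{lemma}
\noindent{\bf Proof.} The expressions
\[\frac{S_{n+1}(t)-(1+Y_n(z))p_n(t)^2}{z-t},\qquad\frac{S_n(t)-Y_n(z)p_n(t)^2}{z-t}-Y_n(z)q(t)\]
are polynomials in $t$ of degrees at most $2n-1$ and $2n-2$. Integrate them against $\nu_{n+1}/S_{n+1}$ and $\nu_n/S_n$ respectively. In both cases the measure may be replaced by $Z_n/S_n$, which gives \eqref{twoeq}.

In $L^2(\nu_{n+1}/S_{n+1})$ the polynomials $p_0,\dots,p_n$ are orthonormal. The function $p_n(t)/(z-t)$ has squared norm $-\Imag\Gamma_n(z)/y$. Its coefficient along $p_k$ is $\Gamma_n(z)p_k(z)/p_n(z)$, because $(p_k(t)p_n(z)-p_n(t)p_k(z))/(z-t)$ has degree less than $n$. Bessel's inequality gives $|\Gamma_n|^2(1+\phi_n/y)\le|\Gamma_n|/y$. $\square$

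\bigskip
For the rest of this proof $\nu_n=n\nu$, $G=G_\nu$, and $n$ is large.

\begin{lemma}\label{dom}
The measure $\nu$ has no atoms, $Z_n/n\to\nu$ weakly, and
\[\limsup_{n\to\infty}\phi_n(z)\le\Imag\frac1{G(z)}.\]
\end{lemma}
\noindent{\bf Proof.} Applying \eqref{bal} to the square of $\sum_{k<n}p_k(x)p_k(t)$ gives $n\nu(\{x\})\le1$, so there are no atoms. By Lemma \ref{two}, $|(n+1)G-\xi_n|\le1/y$. Hence $\xi_n/n\to G$, which is the second claim.

Let $Q=np_n^2-S_n$. Since $n/S_n-(n+1)/S_{n+1}=Q/(S_nS_{n+1})$, the polynomial $Q$ is orthogonal, with respect to $\nu/(S_nS_{n+1})$, to all polynomials of degree at most $2n-2$. It therefore changes sign at least $2n-1$ times, and so has $2n$ simple real zeros $y_j$. Write
\[T:=\frac{\xi_n}{n-Y_n}=\frac{p_np_n'}{Q}=\sum_j\frac{r_j}{z-y_j},\qquad\sum_jr_j=1.\]
By \eqref{twoeq},
\[(n-Y_n)(G-T)=Y_n(\tG_n-G)=(1+Y_n)(\Gamma_n-G).\]
As $S_n$ and $S_{n+1}$ have no common zero, $G-T$ vanishes at the zeros of $S_nS_{n+1}$. As in Lemma \ref{crit}, it follows that $\nu$ and $\sum r_j\delta_{y_j}$ agree on all $f/(S_nS_{n+1})$ with $\deg f\le4n-2$. Taking $f=(Q(t)/(t-y_j))^2$ shows that $r_j>0$.

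Consequently $1/T=z-b-\sum_kc_k/(z-t_k)$ with $b,t_k$ real and $c_k>0$. At each $x_j$ the function $1/T=(n+\ell_n')/\xi_n$ has the same residue as $-\ell_n$. Therefore
\[\phi_n\le\Imag\frac1T\le\Imag\frac n{\xi_n}+\frac{\phi_n}{y|\xi_n|},\]
and the last claim follows from $\xi_n/n\to G$. $\square$

\begin{lemma}\label{key}
Suppose that along a subsequence $\ell_n$ converges to the Cauchy transform $\ell$ of a nonzero finite positive measure $\rho$. Then $\Gamma_n\to G$ along that subsequence.
\end{lemma}
\noindent{\bf Proof.} We may assume that $\Gamma_n\to\Gamma$ locally uniformly, and must show that $\Gamma=G$. Put $H_n=\tG_n-\frac n{n+1}\Gamma_n$. Then
\[\Imag H_n=-ny\int\Big(\frac{p_n^2}{S_n}-\frac{p_n^2}{S_{n+1}}\Big)\frac{d\nu(t)}{|z-t|^2}<0,\]
and subtracting the two equations \eqref{twoeq} gives
\begin{equation}\label{Hn}
H_n=\frac{\Gamma_n-G}{Y_n}+\frac{\Gamma_n}{n+1}.
\end{equation}
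By normality, $H_n$ converges to a holomorphic $H$ with $\Imag H\le0$ and $\ell'H=G-\Gamma$. Suppose that $H\not\equiv0$.

Let $\phi=-\Imag\ell>0$. Lemmas \ref{two} and \ref{dom} give $|\Gamma|\le1/\phi$ and $|G|\le1/\phi$. Hence
\[|\partial_y\phi^2|\le2\phi|\ell'|\le4/|H|.\]
The function $1/H$ is holomorphic with nonnegative imaginary part. It is therefore area-integrable over bounded subsets of the upper half-plane, since the kernels $(1+tz)/(t-z)$ of its Nevanlinna representation are so, uniformly in $t$. It follows that
\[\sup_{0<y<1}\int_{-r}^r\phi(x+iy)^2\,dx<\infty\qquad\text{for every }r.\]
As $\phi/\pi$ is the Poisson integral of $\rho$, the measure $\rho$ is absolutely continuous. Thus $\phi(x+i0)>0$ on a set of positive measure.

The boundary values of $G$ are finite and nonzero almost everywhere. So Lemma \ref{dom} shows that $\Imag G(x+i0)<0$ on a set of positive measure. Choose a bounded set $E$ of positive measure on which $\nu\ge c\,dx$ with $c>0$, and on which $G(x+i0)$ is bounded. Then
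\[c\int_E\frac{dx}{1+Y_n}\le\int\frac{p_n^2}{S_{n+1}}\,d\nu=\frac1{n+1},\]
so $1/Y_n\to0$ in measure on $E$. By Kolmogorov's weak-type inequality, $|\Gamma_n(x+i0)|\le K$ outside a set of measure $C/K$, with $C$ absolute. Hence \eqref{Hn} shows that $H_n(x+i0)\to0$ in measure on $E$.

The functions $H_n/(H_n-i)$ are holomorphic and bounded by $1$. The logarithms of their moduli are thus at most the Poisson integrals of their boundary values, and these tend to $-\infty$. So $H\equiv0$, a contradiction. Therefore $\Gamma=G$. $\square$

\begin{lemma}\label{rat}
There are real numbers $a>0$, $b$, $\kappa$ such that, with $v=z-b$,
\[G^2=\frac{v^2}{(v^2+\kappa)^2-4a^2v^2}.\]
\end{lemma}
\noindent{\bf Proof.} By Lemma \ref{dom} there is an $M$ such that, for large $n$, at most $n/100$ zeros of $p_n$ lie outside $[-M,M]$. These zeros are the eigenvalues of the $n\times n$ Jacobi matrix. Call $k$ {\it bad} if $\left(\begin{smallmatrix}b_{k-1}&a_k\\a_k&b_k\end{smallmatrix}\right)$ has norm greater than $M$. The blocks with $k$ in one residue class modulo $3$ form a block-diagonal principal submatrix. By Cauchy interlacing, at most $3n/100$ indices $k<n$ are bad. So there are infinitely many runs $n,\dots,n+7$ with no bad index.

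Along a subsequence of these $n$ we have $a_{n+k}\to a_k^*$ and $b_{n+k}\to b_k^*$ for $0\le k\le7$. For $1\le k\le7$ we may also assume that $\Gamma_{n+k}\to\Gamma_k^*$, the transform of a positive measure of mass at most $1$, and that $\ell_{n+k}\to\ell_k^*$. Since means and variances are bounded, $\ell_k^*$ is the transform of a measure of mass $(a_k^*)^2$.

Suppose that $a_j^*=a_k^*=0$ with $1\le j<k\le7$. Then $\ell_{n+j}$, $Y_{n+j}$ and $Y_{n+k}$ tend to $0$. By the recurrence, $a_{n+j+1}\cdots a_{n+k}\,p_{n+k}/p_{n+j}$ tends to the characteristic polynomial of a real symmetric matrix of order $k-j$, with zeros $t_i$, say. The first equation in \eqref{twoeq} then yields
\[(k-j)G+\Gamma_j^*=\Gamma_k^*+\sum_{i=1}^{k-j}\frac1{z-t_i}.\]
Comparing atoms gives $k-j\le1$. Hence three consecutive numbers among $a_1^*,\dots,a_7^*$ are positive. Relabel so that they are $a_1^*,a_2^*,a_3^*$. By Lemma \ref{key}, $\Gamma_1^*=\Gamma_2^*=\Gamma_3^*=G$.

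Subtract the first equation in \eqref{twoeq} at consecutive indices and use \eqref{rec}. With $Y_k^*=-(\ell_k^*)'$, we get in the limit $G(1+Y_{k-1}^*-Y_k^*)=Y_k^*/\ell_k^*$, that is,
\[F:=\frac1G=\frac{(a_k^*)^2}{\ell_k^*}-\ell_k^*,\qquad k=2,3.\]
So $B_k:=F+2\ell_k^*$ satisfies $B_k^2=F^2+4(a_k^*)^2$. By \eqref{rec}, $F=v-\ell_2^*-\ell_3^*$ with $v=z-b_2^*$, whence $B_2+B_3=2v$. With $\kappa=(a_2^*)^2-(a_3^*)^2$ it follows that $B_2=v+\kappa/v$. Thus $F^2=(v+\kappa/v)^2-4(a_2^*)^2$. $\square$

\bigskip
We return to the theorem. By \eqref{twoeq}, the function
\[(p_n')^2-G^2\big(n^2p_n^2-(2n+1)S_n\big)=(p_n')^2-G^2\big((n+1)^2p_n^2-(2n+1)S_{n+1}\big)\]
vanishes at the $4n-2$ zeros of $S_nS_{n+1}$. Multiplied by the denominator in Lemma \ref{rat}, it becomes a polynomial of degree at most $2n+2$. So that polynomial is zero for large $n$. If $\kappa\ne0$, setting $z=b$ gives $p_n'(b)=0$ for all large $n$, and then $S_{n+1}(b)=0$ by \eqref{CD}, which is impossible. Hence $\kappa=0$, and $\nu$ is the arcsine measure of $J=[b-2a,b+2a]$.

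By Theorem \ref{T1}, $n\nu$ is $n$-balanced for $dx|_J$ as well. What remains is a known uniqueness statement \cite{BW,Ty}, whose proof we recall. Choose a basis $q_i$ of the polynomials of degree less than $n$ that is orthonormal for $\mu$ and orthogonal for $dx|_J$. Write $\int_Jq_i^2\,dx=1/c_i$, with $c_1$ the largest of the $c_i$. Then
\[1=n\int\frac{c_1q_1^2}{\sum c_iq_i^2}\,d\nu\ge n\int\frac{q_1^2}{\sum q_i^2}\,d\nu=1.\]
Equality forces all the $c_i$ to be equal. So $\mu$ has the same moments as a multiple of $dx|_J$, and the moment problem for that measure is determinate. $\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{T3}.} Normalize $I$ and $\sigma$ as in \eqref{var}, and put $u=\sigma V'$. Let $\nu_t$ be the equilibrium measure of mass $t$, with support $\Sigma_t$, and let $U_t(z)=\int\log|z-x|\,d\nu_t(x)$. We use two facts. First \cite[Theorem I.1.3]{ST}, for some constant $C_t$,
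\begin{equation}\label{Frost}
V-2U_t\ge C_t\ \text{ quasi-everywhere on }\bar I,\qquad V-2U_t\le C_t\ \text{ on }\Sigma_t.
\end{equation}
Second, by Buyarov and Rakhmanov \cite{BR}, the sets $\Sigma_t$ increase and $\nu_t=\int_0^t\omega_s\,ds$, where $\omega_s$ is the unweighted equilibrium probability measure of $\Sigma_s$. In particular $\eta_n:=\nu_{n+1}-\nu_n$ is a probability measure.

We first reduce (b) to (a).

\begin{lemma}\label{smooth}
In case (b), $u$ is a polynomial of degree at most $2$.
\end{lemma}
\noindent{\bf Proof.} Here $V''\ge-C$ on $I$. In a gap of $\Sigma_t$ we therefore have $(V-2U_t)''\ge t/2-C$, which is incompatible with \eqref{Frost} for large $t$. So $\Sigma_t$ is eventually an interval. Its ends tend to $\pm1$, since every moment of $\nu_n/S_n$ eventually equals that of $w\,dx$. Hence $\omega_t$, $\eta_n$ and $\nu_n/n$ all tend to $\omega$ in total variation.

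By \eqref{var} and Lemma \ref{Dlem}, $\int uf\,d\nu_n/S_n=\int(\sigma f)'w\,dx$ for $\deg f\le2n-3$, and the same holds with $\nu_{n+1}/S_{n+1}$. Fix $k\ge3$, take $f=p_np_{n-k}$ and subtract:
\begin{equation}\label{osc}
\int u\,\frac{np_np_{n-k}}{S_{n+1}}\Big(\frac{np_n^2}{S_n}\,\frac{d\nu_n}n-d\eta_n\Big)=0.
\end{equation}

Let hats refer to the Jacobi weight $w/\chi$. On $[-1,1]$ we have $\hat p_j^2\le C\hat S_{j+1}/j$ by \cite{EMN}, and $|p_j|\le C(|\hat p_j|+|\hat p_{j-1}|)$ by Korous' theorem \cite[Theorem 7.1.3]{Sz}. Also $\hat S_j\le CS_j$, by the extremal property of Christoffel functions. So $np_np_{n-k}/S_{n+1}$ and $np_n^2/S_n$ are uniformly bounded. We may therefore replace both $\nu_n/n$ and $\eta_n$ in \eqref{osc} by $\omega$, with an error $o(1)$.

Szeg\H{o}'s asymptotic formula (see \cite[\S3.7]{Si}) states that, for a real function $\psi$ independent of $n$ and with $\Phi_n=n\theta+\psi(\theta)$,
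\[\sqrt{\pi w(\cos\theta)\sin\theta}\;p_n(\cos\theta)-\sqrt2\cos\Phi_n\to0\quad\text{in }L^2(0,\pi).\]
Averaging squares gives $\pi w(\cos\theta)\sin\theta\,S_n(\cos\theta)/n\to1$ in $L^1(0,\pi)$. By bounded convergence in measure, \eqref{osc} becomes
\[\int_0^\pi u(\cos\theta)\,2\cos\Phi_n\cos(\Phi_n-k\theta)\cos2\Phi_n\,d\theta\to0.\]
By the Riemann--Lebesgue lemma the limit is $\frac12\int_0^\pi u(\cos\theta)\cos k\theta\,d\theta$. Thus these Fourier coefficients vanish for all $k\ge3$. $\square$

\bigskip
From now on $u$ is rational, of order $d$ at infinity. Since $w$ is bounded, $V\to+\infty$ at any endpoint of $I$ that is a pole of $V'$. Such an endpoint is not in $\Sigma_t$, and $u'\to+\infty$ there if it is a pole of $u$. If $I$ is unbounded, finiteness of the moments gives $d\ge1$ and $u'(x)\ge2c>0$ for large $|x|$ in $I$. In all cases $u'\ge-C$ on $I$.

Let $G_n$ and $g$ be the Cauchy transforms of $\nu_n$ and $\eta_n$. Taking $h=1/(z-t)$ in \eqref{var} gives
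\begin{equation}\label{curve}
\sigma G_n^2-uG_n+\Lambda_n=0,\qquad\Lambda_n(z):=\int\frac{u(z)-u(t)}{z-t}\,d\nu_n(t)-\sigma_2n^2.
\end{equation}
If $B$ is the denominator of $u$, then $B\Lambda_n$ is a polynomial of degree bounded independently of $n$. Put
\begin{equation}\label{Pi}
\Pi_n(z):=\Lambda_{n+1}(z)-\Lambda_n(z)=\int\frac{u(z)-u(t)}{z-t}\,d\eta_n(t)-\sigma_2(2n+1).
\end{equation}

\begin{lemma}\label{pos}
For infinitely many $n$, the rational function $\Pi_n$ has no zero in $\bar I$.
\end{lemma}
\noindent{\bf Proof.} If $I$ is bounded, then $\Pi_n\ge2n+1-C$ on $I$. Let $I$ be unbounded, so that $\sigma_2=0$. For $x,t\in I$ the quotient $(u(x)-u(t))/(x-t)$ is a mean value of $u'$. It is always at least $-C$, and it is at least $c$ if $|t|>r$, for a suitable $r$. So it suffices to show that $\liminf\eta_n([-r,r])=0$. This will follow from $\nu_n([-r,r])=o(n)$.

Fix $x_0\in\Sigma_1$ and a compact interval $J\subset I$. Let $g_J$ be the Green function of the complement of $J$ with pole at infinity. By \eqref{Frost} and the maximum principle, $U_n\le ng_J+\frac12(\max_JV-C_n)$, while $U_n(x_0)\ge\frac12(V(x_0)-C_n)$. Hence
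\[\frac12\int\log\Big(1+\frac1{(x_0-t)^2}\Big)d\nu_n(t)=U_n(x_0+i)-U_n(x_0)\le ng_J(x_0+i)+O(1).\]
Since $g_J(x_0+i)\to0$ as $J$ exhausts $I$, the claim follows. $\square$

\bigskip
Take a large $n$ as in Lemma \ref{pos}, and let
\[\Theta:=\sigma(p_n')^2-up_np_n'+\Lambda_np_n^2-\Pi_nS_n.\]
By \eqref{twoeq} and \eqref{curve},
\[\Theta=S_n\big[\tG_n(u-\sigma\xi_n-\sigma G_n)-\Pi_n\big]=S_{n+1}\big[\Gamma_n(u-\sigma\xi_n-\sigma G_{n+1})-\Pi_n\big].\]
So the polynomial $B\Theta$, of degree at most $2n+O(1)$, is divisible by $S_nS_{n+1}$. It must therefore be zero. Thus
\begin{equation}\label{fact}
\Pi_n=\tG_n(u-\sigma\xi_n-\sigma G_n)=\Gamma_n(u-\sigma\xi_n-\sigma G_{n+1}),
\end{equation}
and consequently
\begin{equation}\label{nozero}
\Pi_n(\Gamma_n-\tG_n)=\sigma g\,\Gamma_n\tG_n.
\end{equation}

As $z\to\infty$,
\[z\Pi_n=u\,(1+o(1))-\sigma_2(2n+1)z+O(1),\qquad u-\sigma\xi_n-\sigma G_n=u-2\sigma_2nz+O(1).\]
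For large $n$ both have exact order $\max(d,1)$. So $\Pi_n$ does not vanish at infinity, and $\tG_n(\infty)=0$ by \eqref{fact}. The latter means that $\tG_n$ is the Cauchy transform of $p_n^2\nu_n/S_n$, with no additive constant.

The Cauchy transform of a nonzero positive measure has no zeros outside the convex hull of its support. So \eqref{nozero} shows that $\Pi_n$ has no zeros outside $\bar I$. By Lemma \ref{pos} it has none on the whole Riemann sphere, and hence it is constant. Its order at infinity is $\max(d,1)-1$, so $d\le1$.

Finally, a finite pole of $u$ would lie outside the convex hull of $\Sigma_{n+1}$, where $g\ne0$. By \eqref{Pi} it would be a pole of $\Pi_n$. So $u=-\sigma w'/w$ is a polynomial of degree at most $1$. This is Pearson's equation, whose solutions with finite moments are, up to a constant factor and an affine change of variable, the Jacobi, Laguerre and Hermite weights. $\square$

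\end{document}
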